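\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\LARGE\bf Ahlfors' inequality in higher dimension\\[4pt] by the divergence theorem}\footnote{Keywords: complex hyperbolicity, isoperimetric inequality, Riemann surface. MSC: 30F45, 32Q45.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.3cm}\hrule\vspace*{0.8cm}

\begin{center}
{\bf Abstract}
\end{center}

\begin{center}
One integration by parts gives Saleur's inequality, with its original constants, for bordered holomorphic curves in a compact Kobayashi-hyperbolic manifold.
\end{center}

\section{Introduction}

Ahlfors' theory of covering surfaces \cite{Ahlfors} bounds the area of a holomorphic map in terms of the topology of its source and the length of its boundary. Throughout, $\Sigma$ is a compact connected Riemann surface with nonempty boundary, and $\chi^-=\min(0,\chi(\Sigma))$. A \emph{bordered curve} in a Hermitian manifold is a smooth map $f$ from $\Sigma$ to that manifold which is holomorphic in the interior. We write $A$ for the area of $f(\Sigma)$ and $L$ for the length of $f(\partial\Sigma)$, both counted with multiplicity. For a target of dimension one, the classical result is the following.

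\begin{theorem}[Ahlfors]
For each closed Hermitian Riemann surface $\Sigma_0$ there is a constant $c$ such that all bordered curves in $\Sigma_0$ satisfy
\[
-\chi(\Sigma_0)\,\frac{A}{\Area(\Sigma_0)}\le |\chi^-|+cL .
\]
\end{theorem}

Now let $(X,\omega)$ be a compact Hermitian manifold which is Kobayashi-hyperbolic, so that every holomorphic map $\mathbb C\to X$ is constant. Demailly \cite{Demailly} bounded the area of closed curves in $X$ by a multiple of their Euler characteristic. Duval \cite{Duval} bounded the area of discs by a multiple of their boundary length; see also Kleiner \cite{Kleiner}. Saleur \cite{Saleur} then treated all bordered curves, with explicit constants. More recently, Liu, Yang and You \cite{LYY} showed by a compactness argument that in genus zero the topological term can be dropped, whatever the number of boundary components.

The purpose of this note is to give a shorter proof of Saleur's theorem. The original argument, which builds on Kleiner's, follows the curves parallel to $\partial\Sigma$ for the induced metric. It has to regularize that metric, put the boundary in general position, and track the corners and changes of topology of the parallels. It then combines the Gauss--Bonnet formula with corners, the hyperbolic isoperimetric inequality and two differential inequalities. We replace these steps by computing the divergence of one explicit vector field.

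\medskip

We keep the setting of \cite{Saleur}. Let $h$ be the complete conformal metric of curvature $-1$ on the interior of $\Sigma$, and write the induced pseudometric as $g=f^*\omega=\Phi^2h$ with $\Phi\ge0$. Two standard facts are needed.

First, at a point where $df\neq0$, the curvature $K_g$ is at most the holomorphic sectional curvature of $\omega$ in the tangent direction, because curvature decreases in holomorphic subbundles \cite[Ch.~0, \S5]{GH}. By compactness, $K_g\le\kappa$ for some $\kappa\ge1$ depending only on $(X,\omega)$. As in \cite{Saleur}, we rescale $\omega$ so that $K_g\le1$.

Second, Brody's theorem \cite{Brody} says that $|\varphi'(0)|_\omega$ is uniformly bounded over all holomorphic maps $\varphi$ from the unit disc to $X$. Applied to the universal covering of the interior of $\Sigma$, it gives a constant $M\ge\sqrt2$, depending only on $(X,\omega)$, such that $\Phi\le M/\sqrt2$ for every bordered curve. We fix any such $M$.

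\begin{theorem}\label{main}
Every bordered curve in $X$ satisfies
\begin{equation}\label{sum}
A\le \frac56\cdot 2\pi M^2|\chi^-|+\frac16\cdot 2e^{8M^2}L .
\end{equation}
In particular, $A\le 2\pi M^2|\chi^-|$ or $A\le 2e^{8M^2}L$.
\end{theorem}

The last assertion is Th\'eor\`eme 2 of \cite{Saleur}. It follows from \eqref{sum} because an average of two numbers is at most the larger one. If one prefers not to rescale $\omega$, applying the theorem to $\kappa\omega$ shows that it holds for $\omega$ itself with $\sqrt\kappa\,M$ in place of $M$.

\section{Proof of the theorem}

The method has several classical antecedents. A bounded vector field with positive divergence is the usual way to prove a linear isoperimetric inequality in negative curvature (see Yau \cite{Yau}). Completing a square inside a divergence is the usual way to prove Hardy's inequality. Bandle \cite{Bandle} used Liouville's equation in place of parallel curves to prove Bol's inequality, and Duval \cite{DuvalAhlfors} approached Ahlfors' theory in dimension one through Stokes' theorem. The comparison of $g$ with $h$ is taken from Kleiner and Saleur. What we add is the field \eqref{V} below.

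\medskip

We may assume that $f$ is not constant, so that its interior critical points form a discrete set $Z$. We may also assume that $\Sigma$ is not a disc: for the unit disc, apply \eqref{sum} to the annuli $\{r\le|z|\le1\}$, which also have $\chi^-=0$, and let $r\to0$. Thus $\chi^-=\chi(\Sigma)$.

Gradients, divergences, Laplacians and inner products on $\Sigma$ refer to $h$. Put $m=M/\sqrt2\ge1$ and $u=\log\Phi$. Outside $Z$, the formula for the curvature of a conformal metric gives
\begin{equation}\label{liouville}
\Delta u=-1-K_g\Phi^2\ge-1-\Phi^2 .
\end{equation}

We use Nielsen's decomposition of a bordered surface (see \cite{Bers} or \cite[Ch.~2]{Borthwick}). The interior of $\Sigma$ is the union of a compact \emph{core} $C$, bounded by closed geodesics, and of one \emph{funnel} for each boundary circle. The core has $h$-area $2\pi|\chi^-|$; for an annulus it reduces to a closed geodesic. Each funnel is isometric to a cylinder
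\[
(\mathbb R/\ell\mathbb Z)\times(0,\pi/2],\qquad h=\frac{dx^2+dy^2}{\sin^2y},
\]
attached to $C$ along $\{y=\pi/2\}$. By Schwarz reflection, the coordinate $x+iy$ extends to the boundary circle, which becomes $\{y=0\}$. Let $F$ be the union of the funnels, and set
\[
N=-\sin y\cos y\;\partial_y\ \text{ on }F,\qquad N=0\ \text{ on }C .
\]
This field is locally Lipschitz, since both formulas give $0$ on $\{y=\pi/2\}$. In the funnels, $|N|=\cos y\le1$ and $\dv N=\sin^2y\;\partial_y(-\cot y)=1$.

Next put $T=16m^2=8M^2$ and $\lambda=Te^T/m$, and define a function $\tau\ge0$ by
\[
\tau e^{\tau}=\lambda\Phi .
\]
Since $\Phi\le m$, we have $\tau\le T$. Hence $\Phi=(m/T)\,\tau e^{\tau-T}\le m\tau/T$. We record these bounds as
\begin{equation}\label{tau}
\tau\le T,\qquad \tau^2\ge16\,T\,\Phi^2 .
\end{equation}
Finally, outside $Z$, define
\begin{equation}\label{V}
V=\tau\,\nabla u+\Bigl(2\tau+\frac{\tau^2}{2}\Bigr)N
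 =\lambda e^{-\tau}\Bigl(\nabla\Phi+\Bigl(2+\frac\tau2\Bigr)\Phi N\Bigr).
\end{equation}
The coefficients are chosen so that, in the funnels, the terms of order $\tau$ cancel in the lower bound for $\dv V$ and a positive multiple of $\tau^2$ remains. The function $\Phi=|df|$ is the norm of a smooth section of a Hermitian bundle, so it is locally Lipschitz. By the second expression in \eqref{V}, $V$ is therefore bounded near each point of $Z$.

Call $\varepsilon\in(0,\pi/2)$ \emph{admissible} if none of the circles $\{y=\varepsilon\}$ meets $Z$; this excludes only countably many values. Let $J(\varepsilon)$ be the total flux of $V$ across these circles, in the direction of $\partial\Sigma$. The theorem rests on three properties.

\begin{enumerate}
\item $\dv V\ge-2Tm^2$ in the interior of $C$, outside $Z$.
\item $\dv V\ge3T\Phi^2$ in the interior of $F$, outside $Z$.
\item $J(\varepsilon)\to\lambda L$ as $\varepsilon\to0$ through admissible values.
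\end{enumerate}

We first deduce Theorem \ref{main} from them. For admissible $\varepsilon$, remove from $\Sigma$ the collars $\{y<\varepsilon\}$, and then discs of small radius $\delta$ about the finitely many remaining points of $Z$. The field $V$ is Lipschitz on what is left, so the divergence theorem applies. The flux across the small circles is $O(\delta)$. Since $\Phi^2$ is the area density of $g$ with respect to $h$, properties 1 and 2 give, as $\delta\to0$,
\[
3T\Area_g\bigl(F\cap\{y\ge\varepsilon\}\bigr)-2Tm^2\cdot2\pi|\chi^-|\le J(\varepsilon).
\]
Let $\varepsilon\to0$, use property 3 and divide by $3T$:
\[
\Area_g(F)\le\frac23\,m^2\cdot2\pi|\chi^-|+\frac{e^T}{3m}\,L .
\]
On the core, $\Phi\le m$ gives $\Area_g(C)\le m^2\cdot2\pi|\chi^-|$. Adding the two bounds, and using $2m^2=M^2$ and $m\ge1$, we obtain
\[
A\le\frac53\,\pi M^2|\chi^-|+\frac13\,e^{8M^2}L ,
\]
which is \eqref{sum}.

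\begin{proof}[Proof of properties 1 and 2]
Differentiating $\tau+\log\tau=u+\log\lambda$ gives $\nabla\tau=\frac{\tau}{1+\tau}\nabla u$. Therefore
\[
\dv V=\frac{\tau}{1+\tau}\Bigl(|\nabla u|^2+(2+\tau)\langle\nabla u,N\rangle\Bigr)
+\tau\Delta u+\Bigl(2\tau+\frac{\tau^2}2\Bigr)\dv N .
\]
In the core $N=0$, so \eqref{liouville} and \eqref{tau} give $\dv V\ge-\tau(1+\Phi^2)\ge-2Tm^2$.

In a funnel $|N|\le1$, so completing the square gives
\[
|\nabla u|^2+(2+\tau)\langle\nabla u,N\rangle\ge-\frac{(2+\tau)^2}{4}\ge-(1+\tau)\Bigl(1+\frac\tau4\Bigr).
\]
Using \eqref{liouville} and $\dv N=1$, we find
\[
\dv V\ge-\tau-\frac{\tau^2}4-\tau(1+\Phi^2)+2\tau+\frac{\tau^2}2
=\frac{\tau^2}4-\tau\Phi^2 .
\]
By \eqref{tau}, this is at least $4T\Phi^2-T\Phi^2=3T\Phi^2$.
\end{proof}

\begin{proof}[Proof of property 3]
In a funnel, $\Phi=\rho\sin y$ with $\rho=|\partial_xf|_\omega$. Since $f$ is smooth up to the boundary, $\rho$ is Lipschitz on the closed cylinder $0\le y\le\pi/2$. In particular $\rho$ is bounded, and so is $\partial_y\rho$ outside $Z$.

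Along $\{y=\varepsilon\}$, the outward unit normal is $\nu=-\sin y\,\partial_y$ and the length element is $ds=dx/\sin y$. Thus
\[
\langle\nabla\Phi,\nu\rangle\,ds=-(\rho\cos y+\sin y\;\partial_y\rho)\,dx,
\qquad
\langle\Phi N,\nu\rangle\,ds=\rho\cos y\;dx .
\]
By the second expression in \eqref{V}, the flux across this circle is
\[
\lambda\int_0^\ell e^{-\tau}\Bigl(\Bigl(1+\frac\tau2\Bigr)\rho\cos\varepsilon-\sin\varepsilon\;\partial_y\rho\Bigr)\,dx .
\]
As $\varepsilon\to0$, the quantity $\tau\le\lambda\rho\sin\varepsilon$ tends to $0$ uniformly, so the flux tends to $\lambda\int_0^\ell\rho(x,0)\,dx$. This is $\lambda$ times the length of the image of the boundary circle. Summing over the funnels gives $\lambda L$.
\end{proof}

\begin{remark}
The value of $T$ was chosen only to recover the constants of \cite{Saleur}. With $T=4(1+k)m^2$ for any $k>0$, the same computation gives $\dv V\ge kT\Phi^2$ in the funnels and $\dv V\ge-T(1+m^2)$ in the core. Hence
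\[
A\le2\pi\Bigl(m^2+\frac{1+m^2}{k}\Bigr)|\chi^-|+\frac{e^{4(1+k)m^2}}{km}\,L .
\]
The coefficient of $|\chi^-|$ can thus be taken arbitrarily close to $\pi M^2$, its value for closed curves.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ahlfors} L. Ahlfors, \emph{Zur Theorie der \"Uberlagerungsfl\"achen}, Acta Math. 65 (1935), 157--194.

\bibitem{Bandle} C. Bandle, \emph{On a differential inequality and its applications to geometry}, Math. Z. 147 (1976), 253--261.

\bibitem{Bers} L. Bers, \emph{Nielsen extensions of Riemann surfaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. 2 (1976), 29--34.

\bibitem{Borthwick} D. Borthwick, \emph{Spectral Theory of Infinite-Area Hyperbolic Surfaces}, Birkh\"auser, 2007.

\bibitem{Brody} R. Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. 235 (1978), 213--219.

\bibitem{Demailly} J.-P. Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Proc. Sympos. Pure Math. 62, Part 2 (1997), 285--360.

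\bibitem{Duval} J. Duval, \emph{Sur le lemme de Brody}, Invent. Math. 173 (2008), 305--314.

\bibitem{DuvalAhlfors} J. Duval, \emph{Sur la th\'eorie d'Ahlfors des surfaces}, arXiv:1311.1589.

\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem{Kleiner} B. Kleiner, \emph{Hyperbolicity using minimal surfaces}, preprint (cited after \cite{Duval} and \cite{Saleur}).

\bibitem{LYY} Q. Liu, Y. Yang and Z. You, \emph{Brody hyperbolicity and genus-zero isoperimetric inequalities}, arXiv:2612.15120.

\bibitem{Saleur} B. Saleur, \emph{In\'egalit\'e d'Ahlfors en dimension sup\'erieure}, Math. Ann.; arXiv:0812.2056.

\bibitem{Yau} S.-T. Yau, \emph{Isoperimetric constants and the first eigenvalue of a compact Riemannian manifold}, Ann. Sci. \'Ecole Norm. Sup. (4) 8 (1975), 487--507.

\end{thebibliography}

\end{document}
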